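# Theory of the α-Relaxation Beyond Mode-Coupling Theory: A Non-Perturbative Treatment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic β-relaxation theory (SBR) describes how critical fluctuations drive a liquid off the plateau of mode-coupling theory (MCT). It cannot tell whether the correlator then decays to zero, or when. We answer both questions for the wavevector-resolved MCT equations, extended to real space with weak quenched fluctuations of strength $\Delta$ in the coupling $v$. The β-expansion of these equations is SBR. Under standard assumptions on the mean-field bifurcation, we prove that in every dimension $d\ge2$, including $d>8$, there is a threshold $v_*$ strictly above the MCT point $v_c$. Below $v_*$ the Debye–Waller factor is exponentially small in $1/\Delta^2$. Above $v_*$ arrest returns. For schematic models, $v_*$ is exactly the Kauzmann point. Between $v_c$ and $v_*$, rare droplets melt the glass through fronts that advance as $\ln t$. The relaxation time is then doubly exponential, $\ln\ln\tau_\alpha\simeq I(v)/(d\Delta^2)$, where $I(v)$ solves a static variational problem.

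## I. Introduction

Mode-coupling theory converts the static structure of a liquid into predictions for its relaxation, and it places an ideal glass transition at a critical coupling $v_c$ [1]. Real liquids show only a crossover there. One explanation is that critical fluctuations act as a quenched random shift of the distance to the transition [2]. The corresponding dynamical theory, SBR, is due to Rizzo [3]. Laudicina, Janssen and Szamel recently derived it from a microscopic diagrammatic expansion and computed its couplings from the structure factor [4,5]. They concluded that, below the upper critical dimension $d_c=8$, these fluctuations restore ergodicity at all densities without activated processes.

This conclusion rests on an expansion about the plateau. In SBR the deviation from the plateau runs to $-\infty$, whereas a correlator can only fall to zero. Rizzo and Voigtmann noted that the fastest regions violate this bound well before the average has relaxed, and that SBR cannot predict what follows [6]. Reference [4] leaves the α-regime and the case $d>8$ open. A recent comparison of SBR with simulations is likewise confined to the β-regime [7].

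The closest earlier work beyond this regime is by Nandi, Biroli and Tarjus [8]; see also Ref. [9]. Using droplet arguments and simulations of the driven random-field Ising model, they found that rare droplets expand ballistically and move the spinodal to a depinning threshold. They inferred that disorder displaces the MCT transition rather than destroying it. That qualitative picture is theirs, but it does not treat the memory equations of MCT.

Here we analyze those equations at all times, with no expansion about the plateau. Our main result is that fluctuations melt the mean-field glass on a finite interval $v_c<v<v_*$, in all dimensions $d\geq2$, and not beyond it. We also determine the leading asymptotics of the relaxation time in this interval.

The equations we use are a real-space completion of SBR that retains the full microscopic vertex. They are not derived from the diagrams of Ref. [4], whose resummation is controlled only in the β-regime. All theorems below concern this completion, and they hold for every admissible vertex and spatial kernel.

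Section II outlines the argument. Section III introduces the equations, and Sec. IV recalls their mean-field limit. We locate the threshold in Sec. V, derive the relaxation law in Sec. VI and give the phase diagram in Sec. VII. Section VIII discusses the results. Technical proofs are in the appendices.

## II. Line of Attack

### A. Saturation & Rare Fluctuations

Reference [4] attributes the escape from the plateau to a cubic functional that has no lower bound. This property is not sufficient, since it also holds without noise, where the glass is stable.

Three things must be established:

1. A rare region must leave the plateau.
2. It must melt its surroundings, although its own correlator stops at zero.
3. The melting front must get past regions that are glassier than average.

The second point is decided far from the plateau, so the β-expansion does not control it.

### B. Outline of the Argument

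**Stage I: A static criterion for melting.** We represent the correlator as the survival probability of a random time. This bounds the dynamics by iterations of a static map. We then show that a liquid half-space invades the glass exactly when $v<v_*$, and that $v_*>v_c$.

**Stage II: Nucleation and logarithmic growth.** We prove that advancing a front by a fixed distance multiplies the time by a factor bounded above and below. Hence $\ln\tau_\alpha$ is set by the distance between the fluctuations that can start a front.

**Outcome.** These fluctuations have density $e^{-I(v)/\Delta^2}$ to exponential accuracy, which gives $\ln\ln\tau_\alpha\simeq I(v)/(d\Delta^2)$.

## III. Mode-Coupling Dynamics in a Random Medium

### A. Equations of Motion

Let $\phi_k(x,t)$ be the normalized correlator at position $x\in\mathbb R^d$. As in numerical MCT, the wavenumber $k$ takes $M<\infty$ values. We consider

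$$\tau_k\,\partial_t\phi_k(x,t)+\phi_k(x,t)+\int_0^t m_k(x,t-s)\,\partial_s\phi_k(x,s)\,ds=0,\qquad \phi_k(x,0)=1,\tag{1}$$

$$m_k(\cdot,t)=J*\big[w\,\mathcal F_k\big(J*\phi(\cdot,t)\big)\big].\tag{2}$$

The ingredients are as follows.

- Each $\mathcal F_k$ is a nonzero polynomial with nonnegative coefficients and no constant or linear term. The quadratic microscopic functional of MCT has this form, with $\tau_k=S(k)/D_0k^2$.
- The kernel $J$ is continuous, radial, nonincreasing in $|x|$ and of unit integral. It is positive exactly for $|x|<1/2$, which fixes the unit of length.
- Space is divided into cubic cells of side $a$. On cell $i$ the coupling is $w=v\,e^{\Delta\xi_i}$, with independent standard Gaussian variables $\xi_i$.

Spatial couplings of this kind appear in inhomogeneous MCT [10] and in Kac glass models [11]. The observable is $\Phi(t)$, the average of $\phi(x,t)$ over the disorder and over $x$ in a cell.

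Inequalities between vectors are componentwise, and $|u|=\max_k|u_k|$. A scalar used as a vector has all components equal. We write $B_r(x)$ for a closed ball, $B_r=B_r(0)$, and $c,c'$ for positive constants independent of $\Delta$.

With $A(m)=m/(1+m)$ and its inverse $G(u)=u/(1-u)$, define the static map

$$Q_w[u]=A\big(J*[w\,\mathcal F(J*u)]\big)\tag{3}$$

on profiles with values in $[0,1]^M$. It is increasing in $u$ and $w$, and it has range 1. The iterates $Q_w^n[1]$ decrease to its largest fixed point. We call $u$ a *subsolution* if $u\le Q_w[u]$.

### B. Comparison Rules

Fix a bounded, nonnegative, nonincreasing kernel $m$, and drop the labels $k$ and $x$. Equation (1) is then linear, and $\psi=-\partial_t\phi$ has Laplace transform

$$\hat\psi(z)=\big[1+\tau z+z\hat m(z)\big]^{-1}.\tag{4}$$

We use the standard correspondence between such transforms and subordinators [12]. Let $\zeta$ be exponential with mean 1. Given $\zeta$, let $\{Y_i\}$ be a Poisson process on $(0,\infty]$ with mean number $\zeta m(t)$ of points beyond $t$. Put $T=\tau\zeta+\sum_iY_i$.

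The conditional mean of $e^{-zT}$ is $e^{-\zeta(\tau z+z\hat m)}$, and averaging over $\zeta$ gives Eq. (4). Hence $\phi(t)=\mathbb P(T>t)$. It follows that $\phi(t)\ge e^{-t/\tau}$ and, by Eq. (1), that $0\le\psi\le1/\tau$.

For two kernels, Eq. (4) gives

$$\phi_1-\phi_2=\psi_1\star(m_1-m_2)\star\psi_2,\tag{5}$$

where $\star$ is convolution in time. Thus a larger kernel gives a larger correlator at every time.

**Lemma 1.** For $t>0$ and $K\ge1$,

$$\phi(t)\ge A(m(t)),\tag{6}$$

$$\phi(Kt)\le A(m(t))+\frac{\tau/t+m(0)}{K}.\tag{7}$$

If $m(t)\ge b$ and $m(2t)\ge b'$, with $0\le b'\le b$, then

$$\phi(2t)\ge A(b)-A'(b)\,(b-b').\tag{8}$$

*Proof.* Some $Y_i$ exceeds $t$ with probability $\int_0^\infty e^{-\zeta}(1-e^{-\zeta m(t)})\,d\zeta=A(m(t))$. This gives Eq. (6).

If no $Y_i$ exceeds $t$, then $T\le\tau\zeta+tN$, where the number of points $N$ has mean $m(0)$. Markov's inequality gives Eq. (7).

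For Eq. (8), use Eq. (5) to lower the kernel to $b$ on $[0,t)$, to $b'$ on $[t,2t)$, and to zero afterwards. All points then equal $t$ or $2t$. The event $T\le2t$ requires either no point, or a single point equal to $t$. These have probabilities $1/(1+b)$ and $(b-b')/(1+b)^2$. ∎

The map $Q_w$ is Lipschitz, so Eq. (7) can be iterated. If $w\le w'$ on $B_n(x)$ for a bounded field $w'$, then for $t\ge1$

$$\phi(x,K^nt)\le Q_{w'}^n[\phi(\cdot,t)](x)+c_n/K,\tag{9}$$

where $c_n$ depends on $w'$ only through its supremum. The next lemma is proved in Appendix A.

**Lemma 2.** Almost surely, Eqs. (1)–(2) have a unique solution that takes values in $[0,1]^M$ and is nonincreasing in $t$. Suppose that $u\le Q_w[u]$ on a set $\Omega$, and that $\phi(\cdot,t)\ge u$ at all points outside $\Omega$ within distance 1 of it. Then $\phi(\cdot,t)\ge u$ on $\Omega$.

Taking $\Omega=\mathbb R^d$ shows that every subsolution bounds $\phi$ from below at all times.

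## IV. The Mean-Field Scenario and Its β-Regime

For $\Delta=0$, the Debye–Waller factor $f(v)$ is the largest solution of [1,13]

$$G(f)=v\,\mathcal F(f).\tag{10}$$

Its stability matrix is $C_{kp}=(1-f_k)^2\,v\,\partial_p\mathcal F_k(f)$. Throughout we assume the generic MCT transition.

**Assumption (A).** Equation (10) has no nonzero solution for $v<v_c$, and exactly one, $f_c>0$, at $v_c$. There $C$ is irreducible with largest eigenvalue 1, and the exponent parameter satisfies $\lambda<1$.

Here the positive right and left eigenvectors $h,\hat h$ are normalized by $\sum_k\hat h_kh_k=\sum_k\hat h_kh_k^2/(1-f_{c,k})=1$, and

$$\lambda=\tfrac12\sum_k\hat h_k(1-f_{c,k})^2\,v_c\,\mathcal F_k''(f_c)[h,h].\tag{11}$$

This is the scenario used in Ref. [4], where $\lambda=0.735$ for Percus–Yevick hard spheres. For the lower bound on $\tau_\alpha$ we also exclude further bifurcations.

**Assumption (B) at $v$.** In a neighborhood of $v$, Eq. (10) has exactly two nonzero solutions $0<f_-<f$. Both are continuous in $v$, the lower one is strictly decreasing, and $C$ has spectral radius below 1 at $f$.

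By the square-root bifurcation at $v_c$ [1], (A) implies (B) on an interval above $v_c$. For the schematic models $\mathcal F(u)=u^{p-1}$ with $p\geq3$, (B) holds for all $v>v_c$.

To connect with SBR, write Eq. (4) as $G(z\hat\phi)=\tau z+z\hat m$ and insert $\phi=f_c+h\,g(x,t)$. Keep the terms of order $g^2$, $\nabla^2g$ and $\ln(w/v_c)$, multiply by $(1-f_c)^2$, and project on $\hat h$. The result is

$$\sigma+s(x)=-\Gamma\nabla^2g-\lambda g^2+\partial_t(g\star g).\tag{12}$$

Here $\sigma=\mu\ln(v/v_c)$ and $s=\mu\Delta\xi$, with $\mu=\sum_k\hat h_kf_{c,k}(1-f_{c,k})$. The stiffness is $\Gamma=d^{-1}\int|x|^2J\,dx$, and the noise strength is $\mu^2\Delta^2a^d$.

Equation (12) is SBR with the microscopic $\lambda$. The range of $J$ and the value of $\Delta$ can be matched to the other two constants of Ref. [4]. This expansion is formal, and no proof below uses it.

## V. The Melting Threshold

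### A. A Criterion for Invasion

Call $\epsilon\in(0,1/2)$ *small for $v$* if $v\sum_p\partial_p\mathcal F_k(2\epsilon)<1/2$ for all $k$. For $w\le v$, the map $Q_w$ then contracts by a factor $1/2$ on profiles bounded by $2\epsilon$, and $Q_w[0]=0$.

Let $\Theta_\epsilon$ equal $\epsilon$ for $x_1\le0$ and $1$ for $x_1>0$. We say that $v$ is *melting* if, for some small $\epsilon$ and some $n$,

$$Q_v^n[\Theta_\epsilon]<\epsilon\quad\text{at }x_1=2.\tag{13}$$

The left side is nondecreasing in $x_1$, so the inequality then holds for all $x_1\le2$. On profiles that depend only on $x_1$, the kernel $J$ acts through its marginal $j$, which is even and positive on $(-\frac12,\frac12)$.

If melting fails, a standing front exists. We prove this in Appendix B, using a recursion of the type introduced by Weinberger [14].

**Lemma 3.** Suppose that $v$ is not melting.

(a) There is a nondecreasing subsolution $W(x_1)$ of $Q_v$ such that $W(-\infty)=0$ and $W(\infty)$ is a nonzero solution of Eq. (10).

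(b) For all $v'>v$ and $\delta>0$, the map $Q_{v'}$ has a compactly supported subsolution $u$ with $u(0)\ge W(\infty)-\delta$.

### B. The Threshold Lies Beyond the MCT Point

**Theorem 1.** The melting couplings form an interval $(0,v_*)$ with $v_c<v_*<\infty$. For $M=1$,

$$v_*=v_K\equiv\inf_{0<u<1}\frac{-\ln(1-u)-u}{\int_0^u\mathcal F(y)\,dy}.\tag{14}$$

*Proof.* Condition (13) is open in $v$ and is preserved when $v$ is lowered. The melting couplings therefore form an open interval $(0,v_*)$.

*The threshold is finite.* If $v$ is melting, then $Q_v^n[\Theta_\epsilon]\le\Theta_\epsilon(\cdot-2)$. Iterating shows that any subsolution vanishing for $x_1\le0$ is at most $\epsilon$ everywhere. By contraction, it is zero. But for large $v$, the profile equal to $1/2$ on $x_1>0$ and zero elsewhere is a subsolution. Hence $v_*<\infty$.

*The coupling $v_c$ is melting.* A general vertex has no potential, so we construct a scalar coordinate instead. Let

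$$H_k(u)=(1-f_{c,k})^2\,[G(u_k)-v_c\mathcal F_k(u)].$$

Then $H(f_c)=0$, $H'(f_c)=1-C$ and $\hat h\cdot\frac12H''(f_c)[h,h]=1-\lambda$. Since the eigenvalue 1 is simple, we can solve

$$(1-C)h_2+\tfrac12H''(f_c)[h,h]=(1-\lambda)h$$

for $h_2$. Along the curve $\gamma(\theta)=f_c-\theta h+\theta^2h_2$ we have $H(\gamma)=(1-\lambda)\theta^2h+O(\theta^3)$.

We are free to subtract a large multiple of $h$ from $h_2$, which makes $(G\circ\gamma)''(0)<0$. There is then an interval $[0,\theta_0]$ on which:

- $\gamma$ is positive and strictly decreasing;
- $v_c\mathcal F(\gamma)\le G(\gamma)$;
- $G\circ\gamma$ is concave, and hence so is $\gamma=A\circ G\circ\gamma$.

Suppose that $v_c$ is not melting, and take $W$ from Lemma 3. By (A), $W(\infty)=f_c$. Let $\theta(x)$ be the largest $\theta\in[0,\theta_0]$ with $W(x)\le\gamma(\theta)$. This function is nonincreasing, equals $\theta_0$ far to the left, and tends to zero on the right. Two applications of Jensen's inequality give

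$$G(W)\le j*v_c\mathcal F(j*W)\le j*v_c\mathcal F\big(\gamma(j*\theta)\big)\le j*G\big(\gamma(j*\theta)\big)\le G\big(\gamma(j*j*\theta)\big).$$

Therefore $\theta\ge j*j*\theta$ everywhere.

On the other hand, $\int[\theta(x)-\theta(x-y)]\,dx=-y\theta_0$, and $j*j$ is even. Hence $\int(\theta-j*j*\theta)\,dx=0$, and the two functions agree almost everywhere. This fails just to the left of $\sup\{x:\theta(x)=\theta_0\}$, where $j*j*\theta<\theta_0=\theta$. So $v_c$ is melting, and $v_*>v_c$.

Equation (14) is proved in Appendix C. ∎

Condition (13) is also open in the coefficients of $\mathcal F$. Melting therefore persists above the MCT point along any continuous family of vertices, such as that of hard spheres at increasing density.

## VI. Asymptotic Dynamics in the α-Regime

### A. Fronts Move Logarithmically in Time

The next two lemmas bound the motion of a front from below and from above.

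**Lemma 4.** Let $v_1<v_*$. There are constants $R,R',K_1$, and an $\epsilon$ small for $v_1$, with the following property. If $t\ge1$, $\phi(\cdot,t)\le\epsilon$ on $B_R(z)$ and $w\le v_1$ on $B_{R'}(z)$, then $\phi(\cdot,K_1t)\le\epsilon$ on $B_{R+1}(z)$.

*Proof.* Take $\epsilon$ and $n$ from Eq. (13) at $v_1$. Set $R=n^2+1$, $R'=R+n+1$ and $z=0$. Let $x=|x|\hat x$ with $|x|\le R+1$.

A point $y\in B_n(x)$ with $y\cdot\hat x\le R-1$ satisfies $|y|^2\le(R-1)^2+n^2\le R^2$. Hence $\phi(y,t)\le\Theta_\epsilon(y\cdot\hat x-R+1)$ on $B_n(x)$. By isotropy and Eq. (13), $Q_{v_1}^n[\phi(\cdot,t)](x)$ lies below $\epsilon$ by a fixed margin. Equation (9), with $K$ large and $K_1=K^n$, completes the proof. ∎

The same argument applies to the static iteration, with $n$ iterations in place of the factor $K_1$.

For the opposite bound, assume (B) at $v$. Put $\nu=(1-C)^{-1}1$, so that $\nu>0$ and $C\nu<\nu$.

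**Lemma 5.** Let $v_2<v_3<v$ be close enough to $v$. Let $u=f(v_2)-\delta\nu$, with $\delta>0$ small enough. There is an $\ell$ such that, if $w\ge v_3$ and $\phi(\cdot,t)\ge u$ on $B_\ell(x)$, then $\phi(x,2t)\ge f(v_2)$.

*Proof.* Put $b=v_3\mathcal F(u)$. Since $v_3>v_2$, we have $A(b)\ge f(v_2)$ for small $\delta$. The matrix $\tilde C_{kp}=A'(b_k)\,v_3\,\partial_p\mathcal F_k(u)$ is close to $C$, so $\tilde C\nu\le\nu$.

Suppose that $\phi(\cdot,2t)\ge u-\theta\nu$ on $B_r(x)$, where $\theta\ge0$ and $1\le r\le\ell$. On $B_{r-1}(x)$ we then have

$$m(t)\ge b,\qquad m(2t)\ge b'\equiv v_3\mathcal F\big((u-\theta\nu)_+\big).$$

The derivatives of $\mathcal F$ are nondecreasing, so $0\le b-b'\le\theta v_3\mathcal F'(u)\nu$. Equation (8) now gives

$$\phi(\cdot,2t)\ge f(v_2)-\theta\nu=u-(\theta-\delta)\nu\quad\text{on }B_{r-1}(x).$$

Each unit of radius thus lowers $\theta$ by $\delta$. Choose an integer $i$ with $u\le i\delta\nu$, so that $\theta=i\delta$ is trivially admissible. The claim follows with $\ell=i+1$. ∎

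### B. The Nucleation Barrier

Call a *pattern* a collection of numbers $\eta_i\le0$, one per cell, of which finitely many are nonzero. Its *action* is $\frac12\sum_i\eta_i^2$. Define

$$I(v)=\inf\Big\{\tfrac12\sum_i\eta_i^2\ :\ Q^n_{ve^\eta}[1]\to0\ \text{everywhere}\Big\}.\tag{15}$$

This is the least action of a fluctuation that melts the whole system. It is nondecreasing in $v$ and independent of $\Delta$.

For $v<v_*$, the barrier is finite. Indeed, a very negative $\eta$ on $B_{R+1}$ makes $Q_{ve^\eta}[1]\le\epsilon$ on $B_R$. The static form of Lemma 4 spreads this bound everywhere, and contraction makes the limit zero.

For $v>v_c$, we have $I(v)\ge\frac12\ln^2(v/v_c)$. A pattern of smaller action leaves the coupling above $v_c$ everywhere, so $f_c$ remains a subsolution.

Two geometric lemmas are proved in Appendix D.

**Lemma 6.** Given an integer $N$ and a nondecreasing function $r(D)\ge D$, there is a $\Lambda$ with the following property. Take any finite set of cells, at most $N$ of which meet any one ball of radius $\Lambda$. It can be split into groups of diameter at most $\Lambda$ whose *enclosing balls* are disjoint. Here the enclosing ball of a group of diameter $D$ has radius $r(D)$ and is centered at a point of the group.

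**Lemma 7.** Assume (B) at $v$, and let $v_1<v_2$ be close enough to $v$. If a pattern $\eta$ has action below $I(v_1)$, then the largest fixed point $u_\eta$ of $Q_{v_2e^\eta}$ satisfies $u_\eta\le f(v_2)$ and tends to $f(v_2)$ at infinity.

### C. The Structural Relaxation Time

For $\kappa>0$, define $t_\kappa=\exp\exp[\kappa/(d\Delta^2)]$. Let $I(v^-)$ denote the left limit of $I$ at $v$.

**Theorem 2.** Let $d\ge2$ and $v<v_*$.

(a) If $\kappa>I(v)$, then $|\Phi(t_\kappa)|\le e^{-c/\Delta^2}$ for all small $\Delta$.

(b) If $v>v_c$, (B) holds at $v$ and $\kappa<I(v^-)$, then $\Phi(t_\kappa)\to f(v)$ as $\Delta\to0$.

Under the hypotheses of (b), let $\tau_\alpha$ be the time at which $\Phi_k$ reaches any fixed fraction of $f_k(v)$. All limit points of $d\,\Delta^2\ln\ln\tau_\alpha$ then lie in $[I(v^-),I(v)]$. Since $I$ is monotone, for all but countably many such $v$,

$$\boxed{\ \lim_{\Delta\to0}\Delta^2\ln\ln\tau_\alpha=\frac{I(v)}{d}\ }\tag{16}$$

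All estimates below are uniform in the observation point, which we call the origin.

*Proof of (a).* Choose $v<v_1<v_*$ and $I(v)<\kappa_0<\kappa_1<\kappa$. Set $L=e^{\kappa_1/(d\Delta^2)}$, and take $\epsilon,R,R',K_1$ from Lemma 4.

*Obstacles.* Call a cell bad if $w>v_1$ on it. This has probability at most $e^{-\beta/\Delta^2}$, where $\beta=\frac12\ln^2(v_1/v)$. Choose $N$ with $(N+1)\beta>\kappa_1$, and take $\Lambda$ from Lemma 6 with $r(D)=D+R'+1$.

*Seeds.* Choose a melting pattern $\eta$ of action below $\kappa_0$. By Dini's theorem, $Q^n_{ve^\eta}[1]\le\epsilon/2$ on $B_R$ for some $n$. By continuity, $Q^n_{ve^{\eta+\delta}}[1]\le3\epsilon/4$ on $B_R$ for some $0<\delta<\ln(v_1/v)$.

Call a lattice point $z$ a seed if $\Delta\xi\le\eta(\cdot-z)+\delta$ on every cell that meets $B_{R+n+r(\Lambda)}(z)$. This event involves a fixed number of cells, so its probability is at least $e^{-\kappa_0/\Delta^2}$ for small $\Delta$. By Eq. (9), a seed has $\phi\le\epsilon$ on $B_R(z)$ after a time independent of $\Delta$.

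With probability at least $1-e^{-c/\Delta^2}$, the following three events all occur.

1. The ball $B_L$ contains a seed. It offers $cL^d$ independent trials, and $\kappa_1>\kappa_0$.
2. No ball of radius $\Lambda$ meets more than $N$ of the bad cells that meet $B_{2L}$. The union bound for failure is $cL^de^{-(N+1)\beta/\Delta^2}$.
3. No bad cell lies within $2\Delta^{-2}$ of the origin.

*Propagation.* Enclose those bad cells in disjoint balls by Lemma 6. Neither the seed nor the origin lies in one of these balls. Join them by a segment, and replace each chord through a ball by the shorter great-circle arc. This is where $d\ge2$ is used.

The resulting path has length at most $\pi L/2$ and stays farther than $R'$ from every bad cell. Apply Lemma 4 in unit steps along it, and then around the origin. We obtain $\phi\le\epsilon$ on $B_q$, where $q=\lceil\Delta^{-2}\rceil$, at a time with $\ln t\le c(L+q)$.

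*Final decay.* Apply Eq. (7) $q$ more times with $K=e^{1/\Delta^2}$. Each step shrinks the ball by 1, halves the bound and adds at most $c/K$. Thus $|\phi(0,t)|\le2^{-q}\epsilon+2c/K$ at a time with $\ln t\le c(L+\Delta^{-4})<\ln t_\kappa$. Averaging over the disorder proves (a). ∎

*Proof of (b).* Use Eq. (9) on the event that $w\le v'$ on $B_n$, where $v'>v$. Let $\Delta\to0$, then $K\to\infty$, then $v'\downarrow v$, and finally $n\to\infty$. This gives $\limsup\Phi(t_\kappa)\le f(v)$.

For the lower bound, choose $v_1<v_2<v_3<v$ close to $v$, and $\kappa<\kappa_1<\kappa_2<I(v_1)$. Take $u$ and $\ell$ from Lemma 5, and set $L=e^{\kappa_1/(d\Delta^2)}$.

*Defects.* Put $\delta_1=\ln(v/v_3)$. Round each negative $\Delta\xi_i$ toward zero to a multiple $\eta_i$ of $\delta_1$, and set $\eta_i=0$ on the other cells. Then $w\ge v_3e^\eta$, and rounding does not increase the action. Call cells with $\eta_i\ne0$ defects.

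Up to translation, there are finitely many rounded patterns with action at most $\kappa_2$ and diameter at most $D$. By Lemma 7, there is a nondecreasing $r_0(D)\ge D$ such that the fixed point of each such pattern is at least $u$ beyond distance $r_0(D)$ from any given point of its support. Take $\Lambda$ from Lemma 6, with $r=r_0+\ell+1$ and $N=\lfloor2\kappa_2/\delta_1^2\rfloor$.

The cells meeting a given ball of radius $\Lambda+a\sqrt d$ have total action above $\kappa_2$ with probability at most $e^{-(\kappa_2-o(1))/\Delta^2}$. This is a chi-square tail with a bounded number of variables. Since $\kappa_2>\kappa_1$, a union bound over lattice centers shows that, with probability tending to one, this happens nowhere in $B_{2L}$.

On that event, Lemma 6 splits the defects meeting $B_L$ into groups of action at most $\kappa_2$. Each group has a *core*, the ball of radius $r_0$ concentric with its enclosing ball. Distinct cores are more than $2\ell+2$ apart. With probability tending to one, the origin lies in no core.

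*Induction in time.* Let $\Lambda'=2r(\Lambda)+\ell$, and choose $t_0>0$ with $e^{-t_0/\tau_k}\ge u_k$ for all $k$. We claim that

$$\phi(\cdot,2^it_0)\ge u\quad\text{on }B_{L-i\Lambda'},\text{ outside the cores.}\tag{17}$$

This holds for $i=0$. Assume it at time $t=2^it_0$, in the ball of radius $\rho=L-i\Lambda'$.

Points of $B_{\rho-\ell}$ farther than $\ell$ from all cores have $\phi(\cdot,2t)\ge f(v_2)\ge u$, by Lemma 5.

Any remaining point of $B_{\rho-\Lambda'}$ lies in the $\ell$-neighborhood $\Omega$ of one core. The unit shell around $\Omega$ consists of points of the kind just treated. On this shell, therefore, $\phi(\cdot,2t)\ge f(v_2)\ge u_{\eta'}$, where $\eta'$ is the pattern of that group alone. Moreover, $w\ge v_2e^{\eta'}$ within distance 1 of $\Omega$, so $u_{\eta'}\le Q_w[u_{\eta'}]$ on $\Omega$. Lemma 2 gives $\phi(\cdot,2t)\ge u_{\eta'}$ on $\Omega$, and $u_{\eta'}\ge u$ outside the core. This proves Eq. (17).

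It follows that $\phi(0,t)\ge u$ up to a time with $\ln t\ge cL>\ln t_\kappa$. Since $u$ can be taken arbitrarily close to $f(v)$, (b) follows. ∎

## VII. Properties of the Extended Theory

### A. The Arrest Transition Is Displaced

**Theorem 3.**

(a) If $d\ge2$ and $v<v_*$, then $e^{-c'/\Delta^2}\le|\Phi(\infty)|\le e^{-c/\Delta^2}$ for all small $\Delta$.

(b) Suppose that the noise is cut off from above, so that $w\le v_1<v_*$ everywhere. Then, for every $\Delta>0$ and $d\ge1$, almost surely $\phi(x,t)\to0$ at every $x$.

(c) If $v>v_*$, then $\liminf_{\Delta\to0}\Phi(\infty)$ is bounded below by a nonzero solution of Eq. (10) at $v_*$.

*Proof.* The coupling $v_*$ is not melting. For every $v'>v_*$, Lemma 3(b) therefore supplies a compactly supported subsolution. By Lemma 2, it bounds $\phi$ from below whenever $w\ge v'$ within distance 1 of its support.

For $v_*<v'<v$, this event has probability tending to one, which proves (c). For any $v$, it has probability at least $e^{-c'/\Delta^2}$. This gives the lower bound in (a), and the upper bound follows from Theorem 2(a).

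For (b), almost surely $w$ is so small on some ball that Eq. (9) gives $\phi\le\epsilon$ on a ball of radius $R$ at a finite time. Lemma 4 then gives $\phi(\cdot,\infty)\le\epsilon$ everywhere. Equation (7) implies $\phi(\cdot,\infty)\le Q_w[\phi(\cdot,\infty)]$, and contraction forces $\phi(\cdot,\infty)=0$. ∎

The exponentially small remainder in (a) reflects rare, self-sustaining glassy inclusions. They are the counterpart of the rare liquid regions of SBR, and Gaussian noise produces both.

### B. Schematic Models and the Kauzmann Point

For $\mathcal F(u)=u^{p-1}$ and $v=p/2T^2$, Eq. (14) is the condition for the static, or Kauzmann, transition of the spherical $p$-spin model [15]. For $p=3$, we have $v_c=4$ and $v_K\approx4.37$.

For these models, Appendix C shows that $W(\infty)$ is the upper solution of Eq. (10). Apply Lemma 3 at couplings just below $v$, and use the upper bound on $\Phi$ from the proof of Theorem 2(b). For $d\geq 2$ this gives

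$$\lim_{\Delta\to0}\Phi(\infty)=\begin{cases}0,&v<v_K,\\ f(v),&v>v_K.\end{cases}\tag{18}$$

At $\Delta=0$ the jump occurs at $v_c$ instead. Arbitrarily weak fluctuations thus move it by a finite amount, to a point that does not depend on $J$, $a$ or $d$.

## VIII. Discussion & Outlook

For Eqs. (1)–(2), we have turned the β-regime argument of Ref. [4] into a proof of structural relaxation. The proof covers the full wavevector-dependent vertex and a finite interval beyond the MCT point. It also covers $d>8$, where the diagrammatic corrections vanish at the transition, because it relies only on rare fluctuations. This confirms, for MCT dynamics, the picture proposed in Ref. [8].

Two expectations based on SBR do not survive in these equations. First, ergodicity is not restored at all couplings: an extensive arrested phase returns at $v_*$.

Second, deep in the mean-field glass, $\tau_\alpha$ cannot be read off from the time at which the averaged deviation $g$ becomes of order one. That criterion lets a droplet compensate for its rarity by an arbitrarily negative $g$. A bounded correlator relaxes only when fronts have filled space. Nucleation followed by growth is a familiar mechanism [16], but here the growth is logarithmic in time, which produces the second exponential in Eq. (16). Any activated channel with a singly exponential time scale would therefore be faster at weak disorder.

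The analysis has definite limits. The disorder is held fixed on the α time scale, whereas self-induced disorder in a liquid should renew itself as the structure relaxes. The limit $\Delta\to0$ is taken at fixed $v$, so the results do not describe the shrinking critical window around $v_c$ for which SBR was designed. For hard spheres, (A) is the standard numerically supported scenario and is assumed here. We have not evaluated $v_*$ or $I(v)$ for that system, although both are defined by the static map alone. The behavior of $I(v)$ as $v\to v_*$ remains open.

## Appendix A: Proof of Lemma 2

We use a monotone version of the iteration of Götze and Sjögren [13]. Start from $\phi^{(0)}=1$. Let $\phi^{(n+1)}$ solve Eq. (1) with the kernel (2) computed from $\phi^{(n)}$. By Sec. III B, each iterate is nonincreasing in $t$, and the sequence decreases in $n$. By Eq. (5) and dominated convergence, its limit $\phi$ is a solution.

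For uniqueness, Eq. (5) and $\psi_k\le1/\tau_k$ bound the difference of two solutions by

$$|\delta\phi(x,t)|\le c\int_0^t(t-s)\,|\delta m(x,s)|\,ds.$$

Iterating $n$ times gives $|\delta\phi(x,t)|\le(c\,w_nt^2)^n/(2n)!$, where $w_n$ is the maximum of $w$ on $B_n(x)$. By the Borel–Cantelli lemma, $w_n=o(n)$ almost surely. Hence the difference vanishes.

For the lower bound, we show by induction that $\phi^{(n)}(\cdot,t)\ge u$ on $\Omega$ and on its unit shell. On the shell, $\phi^{(n)}\ge\phi\ge u$ for all $n$. On $\Omega$, Eq. (6) gives

$$\phi^{(n+1)}(\cdot,t)\ge Q_w[\phi^{(n)}(\cdot,t)]\ge Q_w[u]\ge u.$$

Letting $n\to\infty$ completes the proof. ∎

## Appendix B: Proof of Lemma 3

Write $Q=Q_v$ and $x=x_1$. Fix an $\epsilon_0$ that is small for $v$.

### 1. Construction of the Front

For $\epsilon\le\epsilon_0$, set $U_0=\Theta_\epsilon$ and

$$U_{n+1}=\begin{cases}\epsilon,&x\le0,\\ \max(\epsilon,Q[U_n]),&x>0.\end{cases}$$

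These profiles are nondecreasing in $x$, and they decrease in $n$ to a limit $U^\epsilon$.

We claim that $U^\epsilon\not\equiv\epsilon$. Otherwise there is an $N$ such that $U_n\le2\epsilon$ on $x\le2$ for all $n\ge N$. Contraction then gives $Q[U_n]\le U_{n+1}$ on the whole line for $n\geq N$.

Let $V_n=Q^n[\Theta_\epsilon(\cdot-N)]$. For $n\le N$, the finite range of $Q$ gives $V_n\le\epsilon$ on $x\le0$. Induction therefore yields $V_n\le U_n$ for all $n$. Consequently

$$Q^{n+1}[\Theta_\epsilon](2)=V_{n+1}(N+2)\le Q[U_n](N+2)\longrightarrow Q[\epsilon]\le\epsilon/2.$$

This would make $v$ melting, which proves the claim.

The vector $U^\epsilon(\infty)$ solves $U=\max(\epsilon,Q[U])$ and differs from $\epsilon$. By contraction, $|U^\epsilon(\infty)|>\epsilon_0$. Translate $U^\epsilon$ so that $|U^\epsilon|$ crosses $\epsilon_0$ at the origin.

By Helly's theorem, along a sequence $\epsilon\to0$ the translated profiles converge to a nondecreasing $W$. Their wall positions converge to some $x_w\in[-\infty,0]$. If $x_w$ is finite, set $W(x_w)=0$. Then

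$$W=Q[W]\ \text{ for }x>x_w,\qquad W=0\ \text{ for }x\le x_w.$$

Also $|W|\le\epsilon_0$ for $x<0$, and $|W|\ge\epsilon_0$ for $x>0$. Contraction gives $W(-\infty)=0$, and $W(\infty)$ is a nonzero solution of Eq. (10). This proves (a).

### 2. Positivity

Call $k$ active if $W_k(\infty)>0$. Since $W(\infty)$ solves Eq. (10), each active $\mathcal F_k$ contains a monomial made only of active components.

Suppose that all active components are positive for $x>x_0$. Then $Q[W]_k>0$ for $x>x_0-1$ and every active $k$. Repeating this step extends positivity down to $x_w$. If $x_w$ is finite, it also gives $Q[W]_k(x_w)>0$.

In either case, the active components are bounded below by some $c>0$ on $\{x\ge-1,\ x>x_w\}$.

### 3. Truncation and Bending

Let $v'>v$ and $\tilde W=(W-\epsilon)_+$, with a new small $\epsilon$. We claim that

$$Q_{v'}[\tilde W]\ge W-\epsilon/2.\tag{B1}$$

For $x<-1$, this follows from contraction. For $x\ge-1$, only active components with $x>x_w$ matter.

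The kernel $m=v\,j*\mathcal F(j*W)$ is bounded, so $A(mv'/v)\ge(1+c')A(m)$. The Lipschitz property of $Q_{v'}$ then gives $Q_{v'}[\tilde W]_k\ge(1+c')W_k-O(\epsilon)$. This exceeds $W_k$ for small $\epsilon$, since $W_k\ge c$. This proves Eq. (B1). In particular, $Q_{v'}[\tilde W]_k\ge\tilde W_k+\epsilon/2$ wherever $\tilde W_k>0$.

Now define $u(x)=\tilde W(\rho-|x|)$ on $\mathbb R^d$. It has compact support. If $|x|\ge\rho/2$ and $|y-x|\le1$, then $|y|\le|x|+\hat x\cdot(y-x)+1/\rho$. Hence

$$Q_{v'}[u](x)\ge Q_{v'}[\tilde W](\rho-|x|-1/\rho).$$

The function $Q_{v'}[\tilde W]$ is uniformly continuous, so the margin $\epsilon/2$ absorbs the shift when $\rho$ is large.

If $|x|<\rho/2$, then $u$ tends uniformly to $\tilde W(\infty)$ on $B_1(x)$ as $\rho\to\infty$, and the same margin applies. Thus $u$ is a subsolution for large $\rho$, and $u(0)\to\tilde W(\infty)$. This proves (b). ∎

## Appendix C: Derivation of Eq. (14)

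This is the Maxwell construction known from spatially coupled recursions [17]. We include a proof for the present setting. Let $\mathcal G$ and $\mathcal V$ be the primitives of $G$ and $\mathcal F$ that vanish at zero, and put $P_v=\mathcal G-v\mathcal V$.

Suppose that $v$ is not melting. The front of Lemma 3 satisfies $G(W(x^+))\le v\,[j*\mathcal F(j*W)](x)$, because the right side is continuous. Integrate against the measure $dW$.

Since $G$ is increasing, the left side is at least $\mathcal G(W(\infty))$. Since $j$ is even, the right side equals

$$v\int\mathcal F(j*W)\,d(j*W)=v\,\mathcal V(W(\infty)).$$

Therefore $P_v(W(\infty))\le0$, which forces $v\ge v_K$. For $\mathcal F=u^{p-1}$ we have $P_v(f_-)>0$, so $W(\infty)=f(v)$.

Conversely, let $v>v_K$, and choose $u_0\in(0,1)$ with $P_v(u_0)<0$. For profiles supported in $(0,L)$, define

$$E[u]=\int\big[\mathcal G(u)-v\mathcal V(j*u)\big]\,dx,\qquad Q^L[u]=\mathbf 1_{(0,L)}\,Q_v[u].$$

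Put $m=v\,j*\mathcal F(j*u)$ and $u'=Q^L[u]$. Convexity of $\mathcal V$ gives

$$E[u']-E[u]\le\int\big[\mathcal G(u')-\mathcal G(u)-m\,(u'-u)\big]\,dx\le0,$$

because $A(m)$ minimizes $y\mapsto\mathcal G(y)-my$.

For large $L$, the profile $u_0\mathbf 1_{(0,L)}$ has energy $LP_v(u_0)+O(1)<0$. Its iterates under $Q^L$ therefore cannot tend to zero. They lie below the iterates of $\mathbf 1_{(0,L)}$, which must then decrease to a nonzero subsolution. This subsolution vanishes for $x\le0$. As shown in the proof of Theorem 1, $v$ is not melting. ∎

## Appendix D: Geometric Lemmas

### 1. Proof of Lemma 6

Set $D_1=a\sqrt d$, $D_{i+1}=2D_i+2r(D_i)$ and $\Lambda=D_{2N}$. Start with single cells, and merge two groups whenever their enclosing balls meet. By induction, a group of $i$ cells has diameter at most $D_i$.

The first group with more than $N$ cells would have at most $2N$ cells, and hence diameter at most $\Lambda$. This contradicts the hypothesis. The process therefore ends with groups of at most $N$ cells and with disjoint balls. ∎

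### 2. Proof of Lemma 7

We use a reflection argument familiar from reaction–diffusion equations [18]. Let $\eta$ be supported in $B_\rho$. Let $\Pi$ be a half-space that misses this ball, and let $\bar x$ be the reflection of $x$ in its boundary.

Call a profile ordered if $u(x)\ge u(\bar x)$ on $\Pi$. The coupling is ordered. Sums and products of nonnegative ordered profiles are ordered, and increasing pointwise maps preserve the order. Convolution also preserves it, since for $x\in\Pi$

$$(J*u)(x)-(J*u)(\bar x)=\int_\Pi[J(x-y)-J(x-\bar y)]\,[u(y)-u(\bar y)]\,dy\ge0.$$

Hence the largest fixed point is ordered.

If $|x|>|y|+2\rho$, the half-space of points closer to $x$ than to $y$ misses $B_\rho$. The fixed point is therefore at least as large at $x$ as at $y$. It follows that the fixed point tends at infinity to its componentwise supremum, which solves Eq. (10).

At coupling $v_1e^\eta$, the largest fixed point is nonzero, because the action is below $I(v_1)$. Its limit at infinity is thus at least $f_-(v_1)$. By monotonicity, the limit at coupling $v_2e^\eta$ is also at least $f_-(v_1)$, which exceeds $f_-(v_2)$. By (B), it equals $f(v_2)$. ∎
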